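# An elementary proof of Yau's bimodule theorem in brane quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Yau proved that the smooth sections of $L^{2k}$ on a prequantized Kähler manifold form a bimodule over the quantizable functions of the manifold and of its conjugate. His proof uses Fedosov's gluing method. We give a short proof from the definitions. In suitable fibre variables, the series defining the Fedosov connection sums to an ordinary Taylor series. The chain rule then shows that one algebra acts by operators in $z,\partial_z$ and the other by operators in $\bar z,\partial_{\bar z}$, and such operators commute.

## 1. Introduction

Let $(M,\omega)$ be a Kähler manifold, not necessarily compact, spin or real analytic. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$, and let $k$ be a positive integer.

Write $\mathcal A=\mathcal O^{(k)}_{\rm qu}$ for the sheaf of quantizable functions of level $k$ on $(M,\omega)$. Write $\mathcal A'=\overline{\mathcal O}^{(k)}_{\rm qu}$ for the corresponding sheaf on $(\overline M,-\omega)$. Given a square root $\sqrt K$ of the canonical bundle, put
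$$E_\pm=L^{\pm k}\otimes\sqrt K,\qquad E'=L^k\otimes\sqrt K^{\,-1},\qquad\text{so that}\quad E_+\otimes E'=L^{2k}.$$
The holomorphic sections of $E_+$ form a left $\mathcal A$-module $\mathcal L^{(k)}$. The antiholomorphic sections of $E'$ form a right $\mathcal A'$-module $\overline{\mathcal L}^{(-k)}$. The definitions are recalled in §2.

**Theorem.** *The sheaf $\mathcal C^\infty(L^{2k})$ of smooth sections of $L^{2k}$ has a unique $\mathcal A$-$\mathcal A'$-bimodule structure by differential operators such that, for every square root $\sqrt K$ over an open subset of $M$,*
$$a\cdot(st)\cdot b=(a\cdot s)(t\cdot b)\qquad\big(a\in\mathcal A,\ s\in\mathcal L^{(k)},\ t\in\overline{\mathcal L}^{(-k)},\ b\in\mathcal A'\big).\tag{1}$$
*In particular, if $M$ is spin, the pairing $\mathcal L^{(k)}\otimes_{\mathbb C}\overline{\mathcal L}^{(-k)}\to\mathcal C^\infty(L^{2k})$ is a morphism of bimodules.*

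### Previous results

Apart from uniqueness, this is the main theorem of Yau [Y1, Theorem 1.1], in the full form of [Y1, §5.5], which includes non-spin manifolds. It realizes the brane–conjugate brane bimodule of Gukov–Witten quantization [GuW]. The algebra and its left module are Yau's variant of a construction of Chan, Leung and Li [CLL2].

Yau's proof has three layers.

1. The form $\gamma$ defined in §2 solves Fedosov's equation. This is taken from [CLL1], which builds on Kapranov's $L_\infty$ structure [Kap].
2. Hence two connections on Fock bundles are flat. An iteratively inverted cochain isomorphism identifies their cohomology and produces the one-sided modules [Y1, §5.3].
3. A further connection is built on the full Weyl bundle tensored with $L^{2k}$. Its flatness, three Leibniz rules and a second cochain isomorphism give the theorem [Y1, §5.5].

The later papers [Y2] and [LYY] construct actions for vector bundles and for more general coisotropic branes, also by Fedosov's method. I know of no other proof of the bimodule theorem.

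### What is new

The contribution is a simpler proof, which also yields uniqueness and an explicit formula for the bimodule.

- Layer 3 is replaced by the single formula (5). No connection on a Weyl bundle twisted by $L^{2k}$ is introduced.
- Layers 1 and 2 are replaced by summing the series for $\gamma$ and applying the chain rule.

We never use Fedosov's equation, the flatness of a Fedosov connection, the $L_\infty$ relations or a cochain complex. We take only definitions from [Y1], and otherwise use only textbook local Kähler geometry. In particular, we reprove the existence of the one-sided modules.

Several ideas are borrowed. That holomorphic and antiholomorphic operators act on the smooth sections of a tensor product and commute is classical. It is used for half-densities in [EFK, §1.5] and [GaW]. The commuting vector fields $X^\nu$ of §4 were used by Karabegov [Kar]. The interpretation of flat sections as jets goes back to [Kap] and is developed in [Y2, §3]; Lemma 2 is a direct local version of it. The expression of the term $B$ through a potential appears in [CLL2, §2.1].

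## 2. Definitions

These are the definitions of [Y1, §§5.1, 5.3], evaluated at $\hbar=i/k$. Repeated indices are summed, and $I$ denotes a multi-index. Write $\omega=\omega_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta$, let $(\omega^{\bar\nu\alpha})$ be the inverse matrix, and put $\ell=\log\det(-i\omega_{\alpha\bar\beta})$.

All connections induced by the Levi-Civita connection and the connection of $L$ are denoted by $\nabla$. The curvature of $E_\pm$ is $\pm\hbar^{-1}\omega+\frac12\partial\bar\partial\ell$.

**Fibrewise algebra.** Let
$$F=\widehat{\operatorname{Sym}}\,T^{*1,0}M,\qquad W=F\otimes\operatorname{Sym}T^{*0,1}M.$$
The fibres are $\mathbb C[[w]]$ and $\mathbb C[[w]][\bar w]$, where $w^\alpha,\bar w^\nu$ stand for $dz^\alpha,d\bar z^\nu$. Sections of $W$ have locally bounded degree in $\bar w$. In place of $w$ we use the fibre variables
$$v_\nu=\omega_{\alpha\bar\nu}w^\alpha,\qquad\text{so that}\quad \partial_{v_\nu}=\omega^{\bar\nu\alpha}\partial_{w^\alpha}.$$
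The anti-Wick product on $W$ is $a\star b=\sum_I\frac{\hbar^{|I|}}{I!}(\partial_{\bar w}^Ia)(\partial_v^Ib)$. An element $a=\sum a_I(v)\bar w^I$ acts on $F$ by the operators
$$a^+=\sum a_I(v)\,(\hbar\partial_v)^I,\qquad a^-=\sum(-\hbar\partial_v)^I\circ a_I(v),$$
written $a\circledast^\pm$ in [Y1]. By Leibniz's rule, and because $a^-$ is the formal transpose of $a^+$,
$$(a\star b)^+=a^+b^+,\qquad (a\star b)^-=b^-a^-.\tag{2}$$
These operations are contractions with the parallel tensor $\omega^{-1}$. So they are globally defined and compatible with $\nabla$.

**The algebra $\mathcal A$.** Let $R$ be the $W$-valued $(1,1)$-form, linear in $w$ and in $\bar w$, for which the curvature of $F$ is $\hbar^{-1}R^+$. On $(1,1)$-forms of degree $r-1$ in $w$, let $\kappa=\frac1r\,w^\alpha\iota_{\partial_\alpha}$. Define
$$A=\sum_{r\ge0}(\kappa\nabla^{1,0})^r\kappa R,\qquad B=\tfrac12\sum_{r\ge0}(\kappa\nabla^{1,0})^r\kappa\,\partial\bar\partial\ell,$$
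$$\gamma=-\omega_{\alpha\bar\nu}\bar w^\nu dz^\alpha+v_\beta\,d\bar z^\beta+A+\hbar B.\tag{3}$$
This is [Y1, (5.4)], where $\kappa$ is written $(\delta^{1,0})^{-1}$ and $\frac12\partial\bar\partial\ell$ is written $\omega_1/\sqrt{-1}$. The connection $D=\nabla+\hbar^{-1}[\gamma,\cdot\,]_\star$ on $W$ is a derivation of $\star$. By definition, $\mathcal A=\ker D$.

**The modules.** On $F\otimes E_\pm$ put $D_\pm=\nabla\pm\hbar^{-1}\gamma^\pm$. By (2), every section $a$ of $W$ satisfies
$$[D_\pm,a^\pm]=(Da)^\pm.\tag{4}$$
Thus $\ker D_+$ is a left $\mathcal A$-module and $\ker D_-$ is a right $\mathcal A$-module. The actions on holomorphic sections are defined by transport along the isomorphism (i) below.

**Proposition.**

(i) *The map $u\mapsto u|_{v=0}$ is an isomorphism from $\ker D_\pm$ onto the sheaf of holomorphic sections of $E_\pm$.*

(ii) *In local holomorphic coordinates and a holomorphic frame of $E_\pm$, each $a\in\mathcal A$ acts as a finite sum $\sum p_I\,\partial_z^I$ with holomorphic coefficients $p_I$.*

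We prove this in §4.

The module $\mathcal L^{(k)}$ is the case of $E_+$. The module $\overline{\mathcal L}^{(-k)}$ is the case of $E_-$ for the data $(\overline M,-\omega,L^{-1},\sqrt K^{\,-1})$. For these data the bundle $E_-$ is $E'$.

## 3. Proof of the theorem

**Local construction.** On a small coordinate ball choose a square root $\sqrt K$, a holomorphic frame $\sigma$ of $E_+$, and an antiholomorphic frame $\tau$ of $E'$. Apply the Proposition to $M$ and to $\overline M$. For holomorphic $f$ and antiholomorphic $g$ it gives
$$a\cdot(f\sigma)=(P_af)\,\sigma,\qquad (g\tau)\cdot b=(Q_bg)\,\tau.$$
Here $P_a=\sum p_I\partial_z^I$ has holomorphic coefficients, and $Q_b=\sum q_I\partial_{\bar z}^I$ has antiholomorphic coefficients.

Operators of these two forms are determined by their values on polynomials in $z$ and in $\bar z$, respectively. Hence the module identities
$$P_{a\star a'}=P_aP_{a'},\qquad Q_{b\star b'}=Q_{b'}Q_b,\qquad P_1=Q_1=1$$
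hold on all smooth functions. For a smooth function $h$, define
$$\boxed{\ a\cdot(h\,\sigma\tau)\cdot b=(P_aQ_bh)\,\sigma\tau.\ }\tag{5}$$
Since $\partial_{\bar z}p_I=0$ and $\partial_zq_I=0$, the operators $P_a$ and $Q_b$ commute. So (5) is a bimodule structure. For holomorphic $f$ and antiholomorphic $g$ we have $P_aQ_b(fg)=(P_af)(Q_bg)$, which is (1).

**Uniqueness and gluing.** Linear combinations of the products $(z^I\sigma)(\bar z^{I'}\tau)$ realize every finite jet of a smooth section of $L^{2k}$ at any point. A differential operator on $L^{2k}$ is therefore determined by its values on products $st$. These values are prescribed by (1). This proves uniqueness, and shows that (5) does not depend on the coordinates or the frames.

Nor does (5) depend on $\sqrt K$. Any two square roots are locally isomorphic as bundles with connection. The induced isomorphisms of $E_+$ and of $E'$ preserve the actions, which are defined from the connections, and their tensor product is the identity of $L^{2k}$.

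Hence the local structures (5) agree on overlaps and define the required bimodule on $M$. ∎

## 4. Proof of the Proposition

The statement is local, so we work on a small coordinate ball on which $\omega=\partial\bar\partial\rho$. Subscripts on $\rho$ denote partial derivatives. We expand sections in the variables $v$ and $\bar w$. *Vector fields and the operators $d,\partial$ act on the coefficients of these expansions only.*

### 4.1. Taylor series

The forms $d\rho_{\bar\nu}=\omega_{\alpha\bar\nu}dz^\alpha+\rho_{\bar\beta\bar\nu}d\bar z^\beta$ and $d\bar z^\beta$ are a frame of the complexified cotangent bundle. The dual frame is
$$X^\nu=\omega^{\bar\nu\alpha}\partial_\alpha,\qquad Y_\beta=\partial_{\bar\beta}-\rho_{\bar\beta\bar\nu}X^\nu.$$
These vector fields commute, since their brackets kill all the functions $\rho_{\bar\nu}$ and $\bar z^\beta$. For a smooth function $f$, define the formal power series
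$$Jf=\sum_{r\ge0}\frac{S^rf}{r!},\qquad\text{where } S=v_\nu X^\nu=w^\alpha\partial_\alpha.$$
Since $S$ is a derivation, $J(fg)=(Jf)(Jg)$. Also $J\rho_{\bar\beta}=\rho_{\bar\beta}+v_\beta$.

**Lemma 1.** *A section $u$ of $F$ satisfies $X^\nu u=\partial_{v_\nu}u$ for all $\nu$ if and only if $u=Jf$, where $f=u|_{v=0}$. Moreover,*
$$J(\partial_{\bar\beta}f)=\Big(\partial_{\bar\beta}+\big(J\rho_{\bar\beta\bar\nu}-\rho_{\bar\beta\bar\nu}\big)\,\partial_{v_\nu}\Big)Jf.\tag{6}$$

*Proof.* As the $X^\nu$ commute, $\partial_{v_\nu}Jf=X^\nu Jf=JX^\nu f$. Conversely, multiply $\partial_{v_\nu}u=X^\nu u$ by $v_\nu$ and sum. The homogeneous parts of $u$ then satisfy $ru_r=Su_{r-1}$, so $u=Ju_0$.

For (6), apply $J$ to $\partial_{\bar\beta}f=Y_\beta f+\rho_{\bar\beta\bar\nu}X^\nu f$, and use $JY_\beta f=Y_\beta Jf=(\partial_{\bar\beta}-\rho_{\bar\beta\bar\nu}\partial_{v_\nu})Jf$. ∎

### 4.2. Summing the connection

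Put $\phi_\pm=\pm\rho/\hbar+\ell/2$. The curvature of $E_\pm$ is $d(\bar\partial\phi_\pm)$, so $E_\pm$ has a smooth frame $\varepsilon$ with $\nabla\varepsilon=\bar\partial\phi_\pm\otimes\varepsilon$. We trivialize $E_\pm$ by $\varepsilon$. Then $J$ applies to sections of $E_\pm$, and $\nabla_{\bar\beta}s=\partial_{\bar\beta}s+(\partial_{\bar\beta}\phi_\pm)s$.

**Lemma 2.** *The sections killed by $D_\pm^{1,0}$ are exactly the series $Js$, for $s$ a smooth section of $E_\pm$. They satisfy*
$$D_\pm Js=d\bar z^\beta\,J(\nabla_{\bar\beta}s).\tag{7}$$

*Proof.* Put $\theta=\rho_{\bar\beta\bar\nu}\,\bar w^\nu d\bar z^\beta$. On a Kähler manifold $\nabla_\alpha$ kills $\bar w^\nu$ and $v_\nu=\omega(\cdot,\partial_{\bar\nu})$. Likewise $\nabla_{\bar\beta}$ kills $w^\alpha$, so $\nabla_{\bar\beta}v_\nu=(\partial_{\bar\beta}\omega_{\alpha\bar\nu})w^\alpha=S\rho_{\bar\beta\bar\nu}$. Therefore
$$\nabla^{1,0}=\partial\ \text{ on }W,\qquad \nabla=d+\hbar^{-1}(S\theta)^+\ \text{ on }F.$$
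Taking the $(1,1)$-part of the curvature of $F$ gives $R=\partial(S\theta)$.

On $(0,1)$-forms of degree $r-1$ in $v$ we have $\kappa\partial=S/r$. So the series defining $A$ and $B$ are exponential series:
$$A=\Big(\frac{S^2}{2!}+\frac{S^3}{3!}+\cdots\Big)\theta=(J-1-S)\theta,\qquad B=\tfrac12(J-1)\bar\partial\ell.$$
Also $v_\beta\,d\bar z^\beta=(J-1)\bar\partial\rho$.

Jacobi's formula gives $X^\nu\rho_{\bar\beta\bar\nu}=\omega^{\bar\nu\alpha}\partial_{\bar\beta}\omega_{\alpha\bar\nu}=\partial_{\bar\beta}\ell$. Hence
$$\partial_{v_\nu}\big((J-1-S)\rho_{\bar\beta\bar\nu}\big)=(J-1)\partial_{\bar\beta}\ell,\qquad\text{that is,}\quad -\hbar^{-1}A^-=\hbar^{-1}A^++2B.$$
Substituting in (3), we get for both signs
$$\pm\hbar^{-1}\gamma^\pm=-\omega_{\alpha\bar\nu}\,dz^\alpha\,\partial_{v_\nu}+\hbar^{-1}A^++(J-1)\bar\partial\phi_\pm,$$
where the last term acts by multiplication. Now add the connection $\nabla=d+\hbar^{-1}(S\theta)^++\bar\partial\phi_\pm$ of $F\otimes E_\pm$. The terms in $S\theta$ cancel, leaving
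$$D_\pm=\omega_{\alpha\bar\nu}\,dz^\alpha\big(X^\nu-\partial_{v_\nu}\big)+d\bar z^\beta\Big(\partial_{\bar\beta}+\big(J\rho_{\bar\beta\bar\nu}-\rho_{\bar\beta\bar\nu}\big)\partial_{v_\nu}+J(\partial_{\bar\beta}\phi_\pm)\Big).$$
Both claims now follow from Lemma 1 and the multiplicativity of $J$. ∎

### 4.3. Conclusion

By Lemma 2, $D_\pm u=0$ if and only if $u=Js$ with $s$ holomorphic. Since $(Js)|_{v=0}=s$, this proves (i).

Let $a\in\mathcal A$, and write $a^\pm$ as a finite sum $\sum c_I(v)\partial_v^I$. By (4), $a^\pm$ commutes with $D_\pm$, so it preserves $\ker D_\pm^{1,0}$. By Lemma 2, every smooth $s$ therefore satisfies
$$a^\pm Js=J(Ps),\qquad\text{where}\quad Ps=(a^\pm Js)|_{v=0}=\sum c_I(0)X^Is.\tag{8}$$
On holomorphic sections, $P$ is by definition the action of $a$. It involves only derivatives in the $z$-directions, so in a holomorphic frame it has the form $\sum p_I\partial_z^I$ with smooth $p_I$.

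Apply $D_\pm$ to (8), use (7), and set $v=0$. This gives $P\nabla_{\bar\beta}=\nabla_{\bar\beta}P$. In a holomorphic frame $\nabla_{\bar\beta}=\partial_{\bar\beta}$, so $\partial_{\bar\beta}p_I=0$. This proves (ii), and completes the proof of the Theorem. ∎

## 5. Two complements

Neither of these is used above.

**The bimodule is the one Yau constructs.** In [Y1, §5.5], a smooth section of $L^{2k}$ is extended recursively to a formal series whose coefficients are differential operators applied to that section. Each action uses only finitely many of these coefficients, so it is by differential operators. Yau's construction is local and satisfies (1). By uniqueness, it is given by (5).

**The Chan–Leung–Li isomorphism.** The same computation reproves the theorem of [CLL2] in the variant of [Y1, §5.3]: *the map $a\mapsto P$ is a bijection from $\mathcal A$ onto the sheaf of holomorphic differential operators on $E_\pm$.*

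Fix a point $x$ and a polynomial $q$, and let $f$ be $q$ evaluated at the functions $\rho_{\bar\nu}-\rho_{\bar\nu}(x)$. Then $(Jf)(x)=q(v)$. So a fibrewise differential operator that kills every $Jf$ is zero. Together with (8), this gives injectivity.

Conversely, write a holomorphic differential operator in the frame $\varepsilon$ as $P=\sum g_IX^I$ with smooth $g_I$. Define a section $a$ of $W$ by $a^\pm=\sum(Jg_I)\partial_v^I$. Then $a^\pm J=JP$. Since $P$ commutes with $\nabla_{\bar\beta}$, equations (4) and (7) give $(Da)^\pm J=0$. Hence $Da=0$, so $a\in\mathcal A$ and $a$ acts as $P$. ∎
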